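\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CS}{\operatorname{CS}}
\newcommand{\CSTC}{\operatorname{CSTC}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\oH}{\overline{\mathcal{H}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cyclically symmetric tilings of a hexagon with four holes]{A Short Enumeration of the Cyclically Symmetric Tilings of a Hexagon with Four Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai and Rohatgi found product formulas for the cyclically symmetric lozenge tilings of two families of hexagons with four triangular holes. We give a short proof that treats both families together. Symmetric polynomials reduce the problem to one kind of binomial determinant, which is evaluated by the Pfaff--Saalsch\"utz sum and a Vandermonde-type identity. No earlier enumeration of tilings is needed.
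\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{lozenge} consists of two adjacent unit triangles of the triangular lattice, and a \emph{tiling} of a region is a partition of it into lozenges. Tilings of a centrally symmetric hexagon encode plane partitions in a box, so MacMahon's product formula \cite{Mac} counts them. Their symmetry classes have product formulas as well. We write $\CS(\cR)$ for the number of tilings of a region $\cR$ that are fixed by the $120^\circ$ rotation, and $\CSTC(\cR)$ for the number that are also fixed by the reflection in the vertical axis. For a regular hexagon, the first number was found by Andrews \cite{And} (see \cite{MRR} for the $q$-analogue) and the second by Mills, Robbins and Rumsey \cite{MRR2}. Ciucu and Krattenthaler \cite{CK} treated hexagons with one central triangular hole.

Lai and Rohatgi \cite{LR} extended these results to four holes. Take the hexagon whose sides are alternately $t$ and $t+x+3a$, the northern side being $t$. Remove an up-pointing triangle of side $x$, the \emph{core}, from its center. Then remove three up-pointing triangles of side $a$, the \emph{satellites}: one centered on the vertical axis, and its two images under the rotation. There are two families of such regions.
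\begin{itemize}
\item In $\cH_{t,y}(a,x)$, the apex of the satellite on the vertical axis is $2y$ rows below the base of the core. Here $x$ is even and $0\le y\le t/2$.
\item In $\oH_{t,y}(a,x)$, its base is $a+2y-2$ rows above the apex of the core.\footnote{This is the distance $2y+2a-2$ of \cite{LR} when the satellites have side $2a$, as they do in the theorems there. Satellites closer to the core leave no tilings. In both families the upper bound on $y$ keeps the satellites inside the hexagon.} Here $a$ is even and $1\le y\le t/2+1$.
\end{itemize}

The proof in \cite{LR}, the only one we know of, uses Ciucu's factorization theorem to pass to eight families of smaller regions, most of them weighted. Each family is counted by induction with Kuo condensation. The base cases come from earlier enumerations, and the proposed products must be checked against the recurrences. Ciucu and Fischer \cite{CF} later rewrote the formulas for the first family, and observed that one expression covers both parities of $a$.

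Our proof derives the products directly. We regard the adjacency matrix as multiplication by $X+Y+Z$ on cyclically invariant polynomials. For hexagons without holes this interpretation is due to Chen, Guo, Jin and Liu \cite{CGJL}, and it rests on the permanent-determinant method (see Kuperberg \cite{Kup1,Kup2}, who also studied the cokernels of such matrices). The description of holes by monomials is that of Cook and Nagel \cite{CN}. What we add is that, in the basis of elementary symmetric polynomials, the cokernel is presented by two small binomial matrices. These have the same form in both families, and one hypergeometric sum makes them triangular, in the spirit of \cite{And}. Holes of odd side are then reached by interpolation, as was done for a single hole in \cite{CK}.

Section \ref{Statement} states the formulas, and Section \ref{background} collects the standard tools. In Section \ref{lemmas} we obtain and evaluate the two determinants, and prepare the interpolation. The theorems are proved in Section \ref{proofs}. Section \ref{verification}, on which nothing else depends, converts our formula for the first family into the form given in \cite{LR}, where a power of $2$ needs correcting.

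\section{Statement of the main results}\label{Statement}

We use $z!=\Gamma(z+1)$, $(z)_k=\Gamma(z+k)/\Gamma(z)$ and $[z]_k=2^k(z/2)_k$. For an integer $k\ge0$ and any $z$, the last two mean $z(z+1)\cdots(z+k-1)$ and $z(z+2)\cdots(z+2k-2)$, and $\binom zk=(z-k+1)_k/k!$. Put
\[
b=a/2,\qquad \xi=x/2,\qquad N=3t+3a+x.
\]
Each formula for $\CS$ has two factors, indexed by $\sigma\in\{0,1\}$. Given $\sigma$, define an integer $n$ and numbers $\eps,d,L$ by
\begin{equation}\label{param}
t+\sigma=2n+\eps,\quad \eps\in\{0,1\},\qquad d=N-2+\sigma=2L+\eps .
\end{equation}
Thus $L=t+n+3b+\xi-1$. We need three products:
\begin{align}
G_\sigma(t,N)&=\prod_{m=0}^{n-1}\left(\frac{d-3m}{L-\eps-3m}\right)^{\sigma}
\frac{(d-3m+1)_m\,(L-\eps-3m)_{m+\eps}}{(m+1)_{m+\eps}\,(L-2m+1)_m},\label{Gform}\\[6pt]
U_\sigma(j)&=\left(\frac{3b+\xi+3j+1}{\xi+3j+1}\right)^{\sigma}\notag\\
&\quad\times\frac{[t+a+\xi+j+1+\eps]_b\,[t+a+\xi-j+\eps]_b\,[\xi+j+2-\sigma]_b\,(a+\xi+3j+2-\sigma)_b}
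{[2j+2]_b\,[t+\sigma+\eps-2j-1]_b\,[\xi+3j+4-\sigma]_b\,(t-n+a+\xi+j+1)_b},\label{Uform}\\[6pt]
V_\sigma(j)&=\left(\frac{3a+x+3j-1}{3b+x+3j-1}\right)^{\sigma}\notag\\
&\quad\times\frac{[a+x+2j]_b\,[t+2a+x+2j+\sigma+\eps-1]_b\,[2a+x+3j+\sigma-2]_b\,(t-n-j+1)_b}
{[t-j+1+\eps]_b\,[t+2a+x+j+\eps]_b\,[j+\sigma]_b\,(3b+x+3j+\sigma-1)_b}.\label{Vform}
\end{align}
In \eqref{Gform}, the numbers $n,\eps,d,L$ are computed by \eqref{param} from the two arguments of $G_\sigma$. Finally, let
\[
\Psi_\sigma=G_\sigma(t,N)\prod_{j=0}^{y-1}U_\sigma(j),\qquad
\overline\Psi_\sigma=G_\sigma(t,N)\,G_\sigma(a,3a+x)\prod_{j=1}^{y-1}V_\sigma(j).
\]
In the theorems, $t,y,a,x$ are non-negative integers.

\begin{thm}\label{main1}
If $x$ is even and $y\le t/2$, then $\CS(\cH_{t,y}(a,x))=\Psi_0\Psi_1$.
\end{thm}

\begin{thm}\label{main2}
If $a$ is even and $1\le y\le t/2+1$, then $\CS(\oH_{t,y}(a,x))=\overline\Psi_0\overline\Psi_1$.
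\end{thm}

\begin{thm}\label{main3}
If $t,a,x$ are all even, then, in the same ranges of $y$,
\[
\CSTC(\cH_{t,y}(a,x))=\Psi_0\qquad\text{and}\qquad\CSTC(\oH_{t,y}(a,x))=\overline\Psi_0 .
\]
\end{thm}

These cover all the regions and parities in Theorems 2.1--2.4 of \cite{LR}. For example, $\CS(\cH_{2,1}(1,0))=2\cdot16=32$. Also $\CS(\oH_{2,2}(4,0))=11\cdot2431=26741$, which is the number of cyclically symmetric plane partitions in a $6\times6\times6$ box, as forced lozenges require.

\section{Preliminaries}\label{background}

Let $\cR$ be a region from either family. Extend the long sides of the hexagon to an up-pointing triangle of side $N$. Label a unit triangle by $X^pY^qZ^r$, where $p,q,r$ count the full rows between it and the southern, northeastern and northwestern sides. The up-pointing unit triangles are then the monomials of degree $N-1$, and the down-pointing ones are those of degree $N-2$. The neighbors of a down-pointing $\mu$ are $X\mu$, $Y\mu$ and $Z\mu$, and the rotation permutes the variables cyclically.

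The multiples of a monomial of degree $N-s$ fill an up-pointing triangle of side $s$. Put $h=t+a$. We obtain $\cR$ by removing the multiples of
\[
(XYZ)^h\ \ \text{(core)},\qquad X^{N-t}\ \ \text{(corner)},\qquad X^\alpha(YZ)^\beta\ \ \text{(satellite)}
\]
and of their rotations, where $\alpha=N-a-2\beta$ and
\begin{equation}\label{beta}
\beta=h+\xi+y\ \text{ for }\cH_{t,y}(a,x),\qquad \beta=t+1-y\ \text{ for }\oH_{t,y}(a,x).
\end{equation}
So the two families differ only in the range of $\beta$. The seven removed triangles do not overlap and their sides add up to $N$. Hence $\cR$ is \emph{balanced}: it has equally many unit triangles of each orientation.

The first lemma is Kasteleyn's parity argument (compare \cite{CN}).

\begin{lem}\label{sign}
Let $a$ and $x$ be even. When two tilings of $\cR$ are superimposed as matchings of the honeycomb graph, every cycle has length $2\ell$ with $\ell$ odd.
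\end{lem}

\begin{proof}
Let the cycle enclose $v$ vertices, $e$ edges and $f$ hexagons. From $v-e+f=1$ and $6f=2e+2\ell$ we get $\ell=2f+1-v$. The enclosed vertices consist of matched pairs and of whole holes, and a hole has $a^2$ or $x^2$ unit triangles. So $v$ is even.
\end{proof}

We quote two general identities.

\begin{lem}[Pfaff--Saalsch\"utz {\cite[\S2.2]{Bailey}}]\label{PS}
Let $D+E=c_1+c_2+c_3+1$, where some $c_i$ is a non-positive integer and $E\notin\Z$. If $D$, $1-E$ and all $1+c_i-E$ are positive, then
\[
\sum_{j\ge0}\frac{(c_1)_j(c_2)_j(c_3)_j}{j!\,(D)_j(E)_j}=\frac{\Gamma(D)}{\Gamma(1-E)}\prod_{i=1}^3\frac{\Gamma(1+c_i-E)}{\Gamma(D-c_i)} .
\]
\end{lem}

Here $1/\Gamma$ is zero at the poles of $\Gamma$. For $c_3=-\nu$, the right side is the familiar $\frac{(D-c_1)_\nu(D-c_2)_\nu}{(D)_\nu(D-c_1-c_2)_\nu}$.

\begin{lem}[Krattenthaler {\cite[Lemma 3]{ADC}}]\label{Vand}
For indeterminates $z_i,\gamma_i,\delta_i$,
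\[
\det_{0\le r,s<b}\Bigl(\prod_{0\le j<r}(z_s-\gamma_j)\prod_{r<j<b}(z_s-\delta_j)\Bigr)=\prod_{0\le r<s<b}(z_r-z_s)(\delta_s-\gamma_r).
\]
\end{lem}

For the interpolation we use lattice paths. Give the name $(q,r)$ to the horizontal unit edge at the base of the up-pointing triangle $X^{N-1-q-r}Y^qZ^r$. A lozenge $\{\mu,Y\mu\}$ or $\{\mu,Z\mu\}$ leads down from an edge $(q,r)$ to $(q+1,r)$ or $(q,r+1)$. In this way tilings correspond to families of disjoint lattice paths. If planarity allows only one pairing of the starting points with the end points, the Lindstr\"om--Gessel--Viennot lemma \cite[Theorem 1.2]{Stem} counts these families by the determinant of the numbers of single paths.

\section{Enumeration by two determinants}\label{lemmas}

Until Lemma \ref{interp}, \emph{both $a$ and $x$ are even}. The integer solutions of $2k+3l=d-2$ with $0\le l<h$ are
\[
l_m=2m+\eps,\qquad k_m=L-1-\eps-3m\qquad(0\le m<n+b),
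\]
and every $k_m$ is non-negative. Put
\[
C(q,m)=\binom{k_m+l_m-q}{k_m}=\frac{(l_m-q+1)(l_m-q+2)\cdots(L-1-m-q)}{k_m!}.
\]
Let $M_\sigma$ be the square matrix with entries
\[
\left(\frac{d-3q}{k_m+1}\right)^{\sigma}C(q,m),\qquad
q\in\{0,\dots,n-1\}\cup\{\beta,\dots,\beta+b-1\},\quad 0\le m<n+b.
\]
All its row indices satisfy $2q\le d$, and so $q\le L$.

\begin{lem}\label{reduce}
We have $\CS(\cR)=|\det M_0\det M_1|$. If $t$ is even, then $\CSTC(\cR)=|\det M_0|$.
\end{lem}

\begin{proof}
The rotation fixes no unit triangle of $\cR$, so cyclically symmetric tilings are the perfect matchings of the orbit graph. Let $K$ be the bipartite adjacency matrix of this graph, with multiple edges counted. A cycle formed by two of its matchings lifts to a cycle of the same length or of three times the length. By Lemma \ref{sign}, any two matchings therefore differ by an even permutation. Hence $\CS(\cR)=|\det K|$. This is the order of the cokernel of $K$ over $\Z$, where we count an infinite order as $0$. We shall find a smaller presentation of this group.

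Let $S\subset\Z[X,Y,Z]$ be the ring of cyclically invariant polynomials, and let $\Tr f$ be the sum of the three rotations of $f$. Write $e_1=X+Y+Z$, $u=-(XY+YZ+ZX)$ and $v=XYZ$. The orbit sums of monomials form a basis of $S$, and $K$ is the matrix of multiplication by $e_1$ modulo the removed monomials. So the cokernel is the part of degree $N-1$ in $S/e_1S$, modulo the orbit sums of the removed monomials.

\emph{Generators.} Let $f'$ denote $f$ with $Y$ and $Z$ exchanged, and put
\[
\theta=\Tr(X^2Y),\qquad \Delta=\theta-\theta'=(X-Y)(X-Z)(Y-Z).
\]
For $f\in S$ the polynomial $f-f'$ is alternating. So $g=(f-f')/\Delta$ and $f-g\theta$ are symmetric integer polynomials. It follows that
\[
S/e_1S=\Z[u,v]\oplus\Z[u,v]\,\theta .
\]
The orbit sums in the core span the multiples of $v^h$. After discarding these, we are left in degree $N-1$ with the basis consisting of the $u^{k_m+1}v^{l_m}$ for $\sigma=1$ and the $u^{k_m}v^{l_m}\theta$ for $\sigma=0$.

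\emph{Relations.} The corners and satellites give the relations $\Tr(X^{N-t}f)$ and $\Tr(X^\alpha(YZ)^\beta f)$, where $f$ has degree $t-1$ and $a-1$, respectively. Only $f$ modulo $e_1$ matters. Modulo $e_1$ we have $Y+Z=-X$, so $1$ and $Y$ span all polynomials over $\Z[X,YZ]$. The relations are therefore spanned by
\begin{equation}\label{rel}
v^q\Tr(X^{d-3q})\quad(\sigma=1)\qquad\text{and}\qquad v^q\Tr(X^{d-3q}Y)\quad(\sigma=0),
\end{equation}
where $q$ runs over the row indices of $M_\sigma$.

To expand them, work modulo $e_1$, so that $X^3=uX+v$. For $j\in\Z$ set
\[
\eta_j=\frac{\Tr\bigl(X^{j+2}(Y-Z)\bigr)}{\Delta}=\Tr\frac{X^{j+2}}{3X^2-u}.
\]
Then $\eta_{-2}=\eta_{-1}=0$, $\eta_0=1$, $\eta_{j+3}=u\eta_{j+1}+v\eta_j$, and $\Tr X^j=3\eta_j-u\eta_{j-2}$. By Pascal's rule,
\[
\eta_{j-2}=\sum_{2k+3l=j-2}\binom{k+l}{k}u^kv^l\qquad(k\ge0,\ l\in\Z).
\]
Consequently, for the same pairs $(k,l)$, the coefficient of $u^{k+1}v^l$ in $\Tr X^j$ is
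\[
3\binom{k+l+1}{k+1}-\binom{k+l}{k}=\frac{j}{k+1}\binom{k+l}{k}.
\]
The first relation in \eqref{rel} is symmetric, and the coefficient of $\theta$ in the second is $v^q\eta_{d-3q-2}$. So the cokernel is presented by $\left(\begin{smallmatrix}M_1&0\\ \ast&M_0\end{smallmatrix}\right)$. This proves the first claim.

Now let $t$ be even. Then $N,t,h,\alpha$ are all even, so the unit triangles of $\cR$ on the three symmetry axes pair off into lozenges. Every tiling counted by $\CSTC(\cR)$ contains these lozenges, and they cut $\cR$ into six congruent balanced chambers. Thus $\CSTC(\cR)$ counts the tilings of the chamber $p>q>r$. By Lemma \ref{sign}, this is again the order of a cokernel. The sums $\Tr(\mu-\mu')$ vanish for $\mu$ on an axis, and for $p>q>r$ they form a basis of the alternating polynomials. So the adjacency matrix of the chamber is multiplication by $e_1$ on alternating polynomials, modulo the removed monomials. Its cokernel is obtained from the presentation above by applying $f\mapsto f-f'$, which kills the symmetric part and sends $\theta$ to $\Delta$. What remains is $M_0$.
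\end{proof}

Next we make the array $C(q,m)$ triangular.

\begin{lem}\label{triang}
Let $0\le q\le L$ and $0\le m<n+b$. By adding to each column a linear combination of the earlier columns, the array $C(q,m)$ can be turned into
\begin{equation}\label{Tform}
T(q,m)=C(q,m)\,\frac{m!\,(L-2m)!}{l_m!}\,\frac{\phi(q)}{(q-m)!\,(d-2m-q)!},\qquad
\phi(q)=\frac{(q+\eps)!\,(d-2q)!}{(L-q)!}.
\end{equation}
\end{lem}

\begin{proof}
By definition, $k_{m-j}!\,C(q,m-j)=k_m!\,C(q,m)\,(q-l_m)_{2j}\,(L-m-q)_j$. Hence
\[
\sum_{j=0}^m\frac{(k_{m-j}!/k_m!)\,C(q,m-j)}{4^j\,j!\,(L-2m+1)_j(\frac12-m-\eps)_j}
=C(q,m)\sum_{j=0}^m\frac{(L-m-q)_j\,(\frac{q-l_m}2)_j\,(\frac{q-l_m+1}2)_j}{j!\,(L-2m+1)_j\,(\frac12-m-\eps)_j}.
\]
The left side is a column operation of the required kind. If $C(q,m)=0$, we are done. Otherwise $0\le q\le l_m$ or $L-m\le q\le L$. In both cases the terms on the right vanish for $j>m$, and Lemma \ref{PS} evaluates the sum as
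\[
\frac{(L-2m)!\;\Gamma(L-q+\eps+\frac12)\,\Gamma(\frac{q+\eps+1}2)\,\Gamma(\frac{q+\eps+2}2)}
{\Gamma(m+\eps+\frac12)\,(q-m)!\;\Gamma(\frac{d-2m-q+1}2)\,\Gamma(\frac{d-2m-q+2}2)} .
\]
Now apply $\Gamma(\frac{z+1}2)\Gamma(\frac{z+2}2)=\sqrt\pi\,2^{-z}z!$ with $z=d-2q$, $q+\eps$, $l_m$ and $d-2m-q$. The powers of $2$ and $\pi$ cancel, and \eqref{Tform} results.
\end{proof}

We have $T(q,m)=0$ for $q<m$, and $\bigl(\frac{d-3m}{k_m+1}\bigr)^\sigma T(m,m)$ is the factor with index $m$ in \eqref{Gform}. Therefore \emph{the leading $n\times n$ minor of $M_\sigma$ equals $G_\sigma(t,N)$}, and
\begin{equation}\label{split}
\det M_\sigma=G_\sigma(t,N)\,B(\beta),\qquad
B(\beta)=\det_{0\le r,s<b}\left(\Bigl(\frac{d-3\beta-3r}{k_{n+s}+1}\Bigr)^{\sigma}T(\beta+r,n+s)\right).
\end{equation}
By \eqref{Tform}, $B(\beta)$ is defined and continuous for real $\beta\in[0,L-b+1]$. The next lemma gives the effect of moving the satellites by one step.

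\begin{lem}\label{shift}
For $0\le\beta\le L-b$ we have $B(\beta+1)=Q(\beta)B(\beta)$ whenever no denominator vanishes in
\[
Q(\beta)=\left(\frac{d-3\beta-3b}{d-3\beta}\right)^{\sigma}\prod_{s=0}^{b-1}
\frac{(\beta+1+\eps+2s)(d-2n-\beta-2s)(t+\sigma-\beta+2s)(d-3\beta-a-s)}
{2(L-n-b-\beta-s)(d+\eps-1-2\beta-2s)(d-3\beta-2-2s)(\beta+b-n-s)} .
\]
\end{lem}

\begin{proof}
By continuity we may take $\beta$ generic. Up to a factor that depends only on $m$, the entry $T(\beta+r,m)$ equals
\[
\phi(\beta+r)\,W_m(\beta)\prod_{0\le j<r}(l_m-\beta-j)(d-2m-\beta-j)\prod_{r<j<b}(\beta+j-m)(L-m-\beta-j),
\]
where
\[
W_m(\beta)=\frac{(L-m-\beta-b)!}{(l_m-\beta)!\,(d-2m-\beta)!\,(\beta+b-1-m)!}.
\]
Put $\lambda(z)=z(L-z)$. Both kinds of quadratic factor are linear in $\lambda(m)$:
\[
(l_m-q)(d-2m-q)=4\bigl(\lambda(m)-\lambda(\tfrac{q-\eps}2)\bigr),\qquad (q-m)(L-m-q)=\lambda(q)-\lambda(m).
\]
So Lemma \ref{Vand} applies with $z_s=\lambda(n+s)$, $\gamma_j=\lambda(\frac{\beta+j-\eps}2)$ and $\delta_j=\lambda(\beta+j)$. Write $c=d-3\beta$. Up to a factor independent of $\beta$, we find that $B(\beta)$ is
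\[
\prod_{s=0}^{b-1}\Bigl((c-3s)^\sigma\,\phi(\beta+s)\,W_{n+s}(\beta)\prod_{r=0}^{s-1}(\beta+\eps+2s-r)(c-2s-r)\Bigr).
\]
Replace $\beta$ by $\beta+1$, and so $c$ by $c-3$. The factors $(c-3s)^\sigma$ contribute $\bigl(\frac{c-3b}{c}\bigr)^\sigma$. The other contributions are
\begin{gather*}
\frac{\phi(q+1)}{\phi(q)}=\frac{q+1+\eps}{2(d+\eps-1-2q)},\qquad
\frac{W_m(\beta+1)}{W_m(\beta)}=\frac{(l_m-\beta)(d-2m-\beta)}{(L-m-\beta-b)(\beta+b-m)},\\
\prod_{r=0}^{s-1}\frac{\beta+1+\eps+2s-r}{\beta+\eps+2s-r}=\frac{\beta+1+\eps+2s}{\beta+1+\eps+s},\\
\prod_{s=0}^{b-1}\prod_{r=0}^{s-1}\frac{c-3-2s-r}{c-2s-r}=\prod_{s=0}^{b-1}\frac{(c-3s-2)_3}{(c-2s-2)_3}=\prod_{s=0}^{b-1}\frac{c-a-s}{c-2-2s}.
\end{gather*}
With $q=\beta+s$ and $m=n+s$, they multiply to $Q(\beta)$.
\end{proof}

We now allow holes of odd side. For these we need only the general shape of the answer.

\begin{lem}\label{interp}
\textup{(a)} For fixed $t,y$ and even $a$, the number $\CS(\oH_{t,y}(a,x))$ is a polynomial in $x\ge1$.

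\textup{(b)} For fixed $t,y$ and even $x$, the quotient $\CS(\cH_{t,y}(a,x))\big/\binom{2a}{a}^{2y}$ is a rational function of $a\ge1$.
\end{lem}

\begin{proof}
(a) The triangles $X^pY^qZ^r$ of the region with $r<h\le p$ form a fundamental domain for the rotation. Those with $p<h+x$ fill a parallelogram of $x$ rows and width $h$, whose slanted sides lie on the core and on the boundary of the hexagon. The others are $X^x$ times the triangles of the domain for $x=0$. So the orbit graph depends on $x$ only through the length of this parallelogram. Sort its matchings by the positions $r_i$ and $r'_j$ at which paths enter and leave the parallelogram. This writes $\CS$ as a linear combination of the determinants $\det\binom{x}{r'_j-r_i}$, with coefficients independent of $x$.

(b) Here $\beta=t+a+\xi+y$ and $\alpha=t-2y$. Let $\mathcal C$ be the part of the region where $p,q,r<\beta$. Its labels are divisible by $(XYZ)^a$, and after this division $\mathcal C$ does not depend on $a$. The part $\mathcal F$ where $r<\beta\le p$ is a fundamental domain for the rest of the region.

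Exactly $t$ paths enter $\mathcal F$, at the points $(m,t-1-m)$, $0\le m<t$, on the northern side. The last point of a path in $\mathcal F$ is of one of three kinds:
\begin{enumerate}
\item[(i)] $(i,\beta-1)$ with $0\le i<\alpha$, from which it leaves through the slanted side of $\mathcal F$;
\item[(ii)] $(N-1-\beta-i,\,i)$ with $0\le i<\alpha$, on the bottom of $\mathcal F$;
\item[(iii)] $(a+i,a+j)$ with $i+j=2t+\xi-y-1$, on the top of $\mathcal C$.
\end{enumerate}
The rotation carries the $i$-th slanted edge in (i) to the $i$-th horizontal edge in (ii). A lozenge straddles the former exactly when a path leaves there, and it straddles the latter exactly when no path ends there. So in a cyclically symmetric tiling exactly one of the two is used, for each $i$. This leaves $t-\alpha=2y$ paths of kind (iii).

Fix such a set of last points. The number of symmetric ways to finish the tiling in $\mathcal C$ does not depend on $a$. The paths in $\mathcal F$ avoid the holes automatically, since a path that entered a hole would stay in it down to the bottom of $\mathcal F$. They are therefore counted by a $t\times t$ determinant of binomial coefficients. In a column of kind (i) or (ii), the number of steps in one direction is fixed, so the entries are polynomials in $a$. In the $2y$ columns of kind (iii), the entries are $\binom{2a+c}{a+c'}$ with fixed integers $c\ge0$ and $c'$. Each of these is $\binom{2a}a$ times a rational function of $a$. Summing over the sets of last points proves the claim.
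\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main1}]
First let $a$ be even. We claim that
\begin{equation}\label{eval1}
|\det M_\sigma|=\Psi_\sigma .
\end{equation}
Suppose $y=0$, so that $L=\beta+b+n-1$. In the row $q=\beta+r$ we have $q\ge h>l_m$, so the upper argument $n+b-2-m-r$ of $C(q,m)$ is less than $k_m$. The entry therefore vanishes when $m+r<n+b-1$. When $m+r=n+b-1$ it is $\pm1$, because then $C(q,m)=\binom{-1}{k_m}$ and $d-3q=-(k_m+1)$. Thus $|\det M_\sigma|$ is the leading $n\times n$ minor, $G_\sigma(t,N)$.

Passing from $y=j$ to $y=j+1$ raises $\beta=t+a+\xi+j$ by one. Substituting this value of $\beta$ in Lemma \ref{shift} gives $|Q(\beta)|=U_\sigma(j)$, factor by factor in the order displayed. No factor vanishes, since $2j+2\le t$. With \eqref{split} this proves \eqref{eval1}, and Lemma \ref{reduce} gives the theorem for even $a$.

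Now let $a$ vary over all positive integers, and write $f\sim g$ if $f/g$ is a rational function of $a$. Clearly $G_\sigma(t,N)\sim1$. We have $[z]_b[z+1]_b=(z)_a$, and $\eps$ takes both values as $\sigma$ does. So the first two brackets in the numerators of $U_0(j)$ and $U_1(j)$ together give
\[
(t+a+\xi+j+1)_a\,(t+a+\xi-j)_a\sim\bigl((2a)!/a!\bigr)^2 .
\]
For each $\sigma$, the first two brackets in the denominator have product $\sim[2]_b[1]_b=a!$, since $t+\sigma+\eps$ is even. The quotient of the third factors is rational in $a$, and so are the quotient of the fourth factors and the prefactor. Hence $U_0(j)U_1(j)\sim\binom{2a}a^2$ and $\Psi_0\Psi_1\sim\binom{2a}a^{2y}$. By Lemma \ref{interp}(b), $\CS(\cH_{t,y}(a,x))/(\Psi_0\Psi_1)$ is a rational function of $a$. It equals $1$ for all even $a$, so it equals $1$ identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
First let $x$ be even. We claim that
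\begin{equation}\label{eval2}
|\det M_\sigma|=\overline\Psi_\sigma .
\end{equation}
Suppose $y=1$, so that $\beta=t$. For $t\le q<t+b$ and $m<n$ we have $l_m<q\le L-1-m$, whence $C(q,m)=0$. So $M_\sigma$ is block triangular, and its first diagonal block has determinant $G_\sigma(t,N)$. In the second block, subtract $t$ from $q$ and from $l_m$, and $3t$ from $d$. This changes no entry, and it shows that the block is the matrix $M_\sigma$ with $(a,0,x)$ in place of $(t,a,x)$. Its determinant is $G_\sigma(a,3a+x)$.

Passing from $y=j$ to $y=j+1$ lowers $\beta$ from $t-j+1$ to $t-j$. Substitution in Lemma \ref{shift} gives $|Q(t-j)|=1/V_\sigma(j)$, again factor by factor. No factor vanishes, since $1\le j\le t/2$. This proves \eqref{eval2}, and Lemma \ref{reduce} gives the theorem for even $x$.

Since $b$ is an integer, $\overline\Psi_0\overline\Psi_1$ is a rational function of $x$. By Lemma \ref{interp}(a), the theorem holds for odd $x$ as well.
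\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Combine the second claim of Lemma \ref{reduce} with \eqref{eval1} and \eqref{eval2} for $\sigma=0$.
\end{proof}

\section{Verifying that Theorem \ref{main1} agrees with the formulas of Lai and Rohatgi}\label{verification}

The enumeration is complete, and this section only changes the form of the answer. Let $P_1,P_2,F_1,F_2$ be the products defined in \cite[Section 2]{LR}. Put $z=n+\eps-1-y$, which is $\lceil t/2\rceil-1-y$ for $\sigma=0$ and $\lfloor t/2\rfloor-y$ for $\sigma=1$. Set
\[
\Pi_\sigma=\begin{cases}P_{1+\sigma}(\xi+1,y,z,b)&\text{if $a$ is even,}\\
F_{1+\sigma}(\xi+1,y,z,A-\sigma)&\text{if $a=2A-1$.}\end{cases}
\]
The removable $0/0$ in $P_1$ at $z=-1$ is read as a limit.

\begin{cor}\label{LRform}
For even $x$ and $y\le t/2$ we have $\CS(\cH_{t,y}(a,x))=2^{t+a}\,\Pi_0\Pi_1$. If $t$ and $a$ are also even, then $\CSTC(\cH_{t,y}(a,x))=\Pi_0$.
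\end{cor}

These are Theorems 2.1 and 2.3 of \cite{LR}, except that the May 2017 version prints the power of $2$ as $2^{t+2a}$. That exponent is a misprint: it gives $8$ for $\cH_{1,0}(2,0)$, which has two tilings.

\begin{proof}
For $y=0$, everything in $\Pi_\sigma$ cancels except a power of $2$ and the first product, the one over $1\le i\le y+z$. Then $2^{t+a}\Pi_0\Pi_1$ and $\Pi_0$ are the classical expressions for $\CS$ and $\CSTC$ of the hexagon with one hole, of side $x+3a$ (see \cite[Sections 3 and 4]{CK} and \cite{MRR2}). By our theorems without satellites, these numbers are $G_0(t,N)G_1(t,N)$ and $G_0(t,N)$.

It remains to see that the step $(y,z)\mapsto(y+1,z-1)$ multiplies $\Pi_\sigma$ by $U_\sigma(y)$. Put
\[
e=t+a+\xi-y+\eps,\qquad f=\xi+3y+a+2,\qquad g=\xi+y+2-\sigma .
\]
After its prefactor is absorbed, \eqref{Uform} reads
\begin{equation}\label{Ualt}
U_\sigma(y)=\frac{1}{[2y+2]_b[2z+1]_b}\cdot[e]_b[e+2y+1]_b\cdot\frac{[g]_b}{[g+2y+2-2\sigma]_b}\cdot\frac{(f)_b}{(f+z-y-\sigma)_b}.
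\end{equation}
The step does not affect the first product in $\Pi_\sigma$. In $P_1$ and $P_2$ it moves the ends of each remaining Pochhammer symbol by at most three, and the factors gained and lost make up \eqref{Ualt}.

In $F_1$ and $F_2$, counting the multiplicity of each linear factor shows that the quotients involving floor functions equal
\[
\prod_{i=1}^{A-1}(\xi+3y+2i)_{i-1}\qquad\text{and}\qquad\prod_{i=0}^{y-1}[\xi+1+i]_i,
\]
respectively. The same bookkeeping then gives the multiplier
\[
\frac{y!\,(2z-1)!!}{2^{A-1+\sigma}(A+z-1)!\,(2y+a)!!}\cdot\frac{(e)_a[e+a+1]_y}{[e+1]_y}\cdot\frac{[g]_{y+1-\sigma}}{[g+a]_{y+1-\sigma}}\cdot\frac{(f)_{z-y-\sigma}}{[2f+a]_{z-y-\sigma}} .
\]
Move a factor $2^{z-y-\sigma}$ from the first fraction to the last. The four factors now equal those of \eqref{Ualt}, by the identities $[w]_b[w+1]_b=(w)_a$ and $[w]_b/[w+2i]_b=[w]_i/[w+a]_i$.
\end{proof}

For the second family, Theorems \ref{main2} and \ref{main3} give product formulas for the same numbers as Theorems 2.2 and 2.4 of \cite{LR}. We have not carried out the rearrangement of $\overline\Psi_\sigma$ into the products $E_1,\dots,E_4$ used there.

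\end{document}
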